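\documentclass[times,sort&compress,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Gh}{\hat{\mathcal{G}}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\err}{\mathrm{err}}

\begin{document}
\begin{frontmatter}

\title{The sharp threshold for recovering block-exchangeable structure in large-scale copula models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a copula is invariant under permutations within $K$ clusters of variables, its rank correlation matrices have a block structure and inference is greatly simplified. We determine how many observations are needed to learn the clusters when the number $d$ of variables is large. For every such model whose clusters can be enlarged indefinitely, exact recovery has a sharp threshold at $n=(\log d)/I$, where $I>0$ is a conditional Chernoff information minimized over the unknown margins. Below the threshold, every procedure fails with probability tending to one. Above it, single linkage applied to an explicit rank-based dissimilarity succeeds, without knowledge of $K$, the copula or the margins. No smoothness, moment or parametric assumption is made, and the clusters need not be visible in any correlation matrix. A preliminary search extends the result from clusters of comparable sizes to clusters whose sizes are different powers of $d$. For comparable sizes, the smallest attainable fraction of misclassified variables below the threshold is $e^{-nI+o(n)}$. The threshold is computed in closed form for a class of Gaussian copulas.
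\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

A dependence model for many variables is useful only if it has few parameters. One way to achieve this is to divide the variables into clusters whose members play interchangeable roles, as is done with industry sectors in portfolio models \cite{EK}. Perreault, Duchesne and Ne\v{s}lehov\'a \cite{PDN} formalized the idea through their Partial Exchangeability Assumption (PEA). It requires the copula of $\X=(X_1,\dots,X_d)$ to be invariant under permutations within clusters $\G_1,\dots,\G_K$, and leaves the continuous margins free. The matrix $\T$ of Kendall's taus then has a block structure, and block-wise averaging improves its empirical estimator. Since the clusters are seldom known, these authors proposed an agglomerative algorithm that builds a path of nested partitions, along with a heuristic rule for choosing one of them.

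The method is intended for large $d$, but its guarantee \cite[Corollary~1]{PDN} holds for fixed $d$ as the sample size $n$ grows. It also presupposes that $\T$ determines the clusters. This can fail completely: in Example~\ref{ex:blind} below, there are two clusters and $\T$ is the identity matrix. The basic question thus remains. How many observations does it take to learn the clusters of $d$ variables, and which procedure needs no more than that?

Several partial answers exist. A given partition can be tested in growing dimension \cite{PND}, and copula-based dissimilarities for hierarchical clustering are studied in \cite{FDD}. The closest work is that of Bunea et al.\ \cite{BGLRV}. For sub-Gaussian vectors with a block covariance matrix, they find the separation needed for exact recovery in two covariance metrics, up to unspecified constants; see also \cite{BRS} for Ising models and \cite{BDLT} for extremes. Exact constants are known in parametric clustering problems, such as stochastic block models \cite{AS} and Gaussian mixtures \cite{N,CY}. Dreveton et al.\ \cite{DGGT} show that the Chernoff information limits the accuracy of clustering in any mixture, and that the limit is attained in Laplace and exponential family mixtures from a good initial partition. To our knowledge, no sharp threshold has been established for clustering variables when the dependence is nonparametric and the margins are unknown.

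This article gives that threshold for every partially exchangeable model with finitely many clusters that can be enlarged indefinitely. We associate with the model a number $I\in(0,\infty]$ and prove that exact recovery of the clusters is
\[
\text{possible if }\ \limsup\frac{\log d}{n}<I,\qquad\text{impossible if }\ \liminf\frac{\log d}{n}>I .
\]
The negative statement applies even to procedures that know the model. For clusters of comparable sizes, the positive statement is achieved by single linkage on a dissimilarity computed from the ranks. The same algorithm is optimal for all models at once, although it evaluates no likelihood and estimates no density. Both the construction of a path and the selection of a partition on it are covered.

It may be surprising that single linkage, whose tendency to form chains is usually regarded as a defect \cite{H}, should attain an exact constant. Earlier guarantees for it, e.g., in \cite[Proposition~4]{EGV}, rest on all distances within clusters being smaller than all distances between them, and hold up to constants. Here chaining is essential. When $d$ is exponentially large in $n$, each cluster spreads into a cloud of nonvanishing diameter. We show that a cloud is always connected by short steps, whatever the model. The algorithm can then fail only if two clouds touch, and clouds that overlap defeat every procedure.

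We draw on several earlier ideas. The dissimilarity is a maximum mean discrepancy \cite{GBRSS}, built from exponential kernels as in \cite{CS}; such discrepancies have been used to cluster data sequences \cite{WLBLCV} and to obtain optimal error exponents in testing \cite{ZCYC}. The description of a sample cloud through a rate function goes back to \cite{DMR}. The proof of connectivity is in the spirit of the blowing-up lemma \cite{AGK}.

Section~\ref{sec:model} describes the models. Section~\ref{sec:info} defines $I$ and states the lower bound, and Section~\ref{sec:learning} presents the algorithms that attain it. Gaussian copulas are treated in Section~\ref{sec:gauss}, and Section~\ref{sec:conclusion} discusses the scope of the results. Three lemmas on the dissimilarity are established in \ref{app:geometry}, and the remaining proofs are in \ref{app:proofs}.

\section{Partial exchangeability in growing dimension}\label{sec:model}

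Let $\X$ have continuous margins $F_1,\dots,F_d$ and put $U_j=F_j(X_j)$. A partition of $\{1,\dots,d\}$ satisfies the PEA if the law of $(U_1,\dots,U_d)$ is unchanged by every permutation that maps each class onto itself. The target of inference is the coarsest such partition.

To let $d$ grow while the dependence stays the same, take finitely many terms from each of $K$ infinite sequences of uniform variables whose joint law is invariant under finite permutations within each sequence. By de Finetti's theorem for partial exchangeability \cite[Section~3]{A}, the variables are then conditionally independent given one random measure per sequence. Let $\Xi$ be the set of $K$-tuples of probability measures on $[0,1]$. It is compact and metrizable under weak convergence.

\begin{definition}\label{def:model}
A \emph{model with $K$ clusters} is the law $P$ of a random element $\xi=(\mu_1,\dots,\mu_K)$ of $\Xi$ such that $\E\mu_k$ is uniform for every $k$, and $\Pr(\mu_k\ne\mu_\ell)>0$ for $k\neq\ell$. The vector $\X$ follows this model with partition $\G=\{\G_1,\dots,\G_K\}$ if, given $\xi$, the variables $U_1,\dots,U_d$ are independent and $U_j$ has law $\mu_k$ for $j\in\G_k$.
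\end{definition}

The condition on $\mu_k$ and $\mu_\ell$ only prevents one cluster from being counted twice. The measures $\mu_k$ may be singular or atomic, and $\xi$ may be infinite-dimensional. Factor copulas with $K$ types of variables are included, as are nested Archimedean copulas generated by frailties.

\begin{proposition}\label{prop:ident}
If every cluster has at least two members, then $\G$ is the coarsest partition that satisfies the PEA.
\end{proposition}

We return to the following two examples later.

\begin{example}\label{ex:gauss}
Let $(Y_1,\dots,Y_K)$ be centered Normal with covariances $\rho_{k\ell}$, where $\rho_{kk}<1$ and no two components coincide. For $j\in\G_k$, set $U_j=\Phi\{Y_k+(1-\rho_{kk})^{1/2}\epsilon_j\}$, where the $\epsilon_j$ are independent standard Normal variables, independent of the $Y_k$. This is the Gaussian copula with block correlations $\rho_{k\ell}$.
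\end{example}

\begin{example}\label{ex:blind}
Let $Z$ be uniform on $\{-1,1\}$ and $\theta\in(0,1]$. Let $q=1$ on $[1/4,3/4]$ and $q=-1$ elsewhere. Take $\mu_1$ uniform and $\mu_2$ with density $1+\theta Zq(u)$. The variables in $\G_1$ are independent, while those in $\G_2$ share a volatility regime. Replacing a single $U_j$ by $1-U_j$ does not change the copula. Hence all Kendall's taus and Spearman's rhos vanish.
\end{example}

The data are $n$ independent copies $(X_{t1},\dots,X_{td})$ of $\X$. We write $\xi_t=(\mu_{t1},\dots,\mu_{tK})$ and $U_{tj}$ for the corresponding unobserved variables. In asymptotic statements, $P$ is fixed, $K\ge2$, both $d$ and $n=n(d)$ tend to infinity, and
\begin{equation}\label{eq:sizes}
|\G_k|=d^{\gamma_k+o(1)}\qquad\text{for some }\gamma_1,\dots,\gamma_K\in(0,1].
\end{equation}
The margins may vary arbitrarily with $j$ and $d$. The sizes are called \emph{comparable} if $\liminf\min_k|\G_k|/d>0$, in which case every $\gamma_k$ equals $1$. If $\Gh$ is a partition with at most $K$ classes, $\err(\Gh)$ denotes the number of variables that it misclassifies, minimized over the numberings of its classes.

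\section{The information that separates two clusters}\label{sec:info}

For a continuous distribution function $F$, let $M_k^F$ be the law of $(\xi,F^{-1}(U_j))$ for $j\in\G_k$. It describes a variable of cluster $k$ with margin $F$, jointly with the latent measures. We write $M_k$ for the law of $(\xi,U_j)$, and $D(\cdot\|\cdot)$ for the Kullback--Leibler divergence.

\begin{definition}\label{def:info}
For $k\neq\ell$, let
\begin{equation}\label{eq:info}
I_{k\ell}=\inf_{F,G}\ \inf_{Q}\ \max\bigl\{D(Q\|M_k^F)/\gamma_k,\ D(Q\|M_\ell^G)/\gamma_\ell\bigr\},
\end{equation}
where $F,G$ range over continuous distribution functions and $Q$ over laws on $\Xi\times\mathbb R$ with first marginal $P$. The \emph{information} of the model is $I=\min_{k\ne\ell}I_{k\ell}$.
\end{definition}

When $\gamma_k=\gamma_\ell=1$, the inner infimum is a conditional version of the variational formula for the Chernoff information. The first marginal is fixed because all variables share $\xi_1,\dots,\xi_n$: a few variables out of many may behave atypically, but the latent sample does not. The outer infimum selects the margins that make the two clusters look most alike. It never makes them indistinguishable.

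\begin{proposition}\label{prop:positive}
For $k\neq\ell$, one has $I_{k\ell}\ge\sup_{v}\bigl(\E\,|\mu_k[0,v]-\mu_\ell[0,v]|\bigr)^2/32>0$.
\end{proposition}

In the next two examples, $\gamma_1=\gamma_2=1$ and $\mathrm{kl}(p,p')$ is the divergence between two Bernoulli laws.

\begin{example}\label{ex:blind2}
In Example~\ref{ex:blind}, the event $\{Z=q(G(x))\}$ has probability $1/2$ under $M_1^F$ and $(1+\theta)/2$ under $M_2^G$. The data processing inequality gives
\[
I\ge\min_{p\in[0,1]}\max\bigl[\mathrm{kl}(p,1/2),\ \mathrm{kl}\{p,(1+\theta)/2\}\bigr].
\]
Equality follows by taking uniform margins and the law $Q$ with conditional density $1+(2p-1)Zq(u)$. For $\theta=1$, one finds $I=\log2$, so that the threshold is $n=\log_2d$.
\end{example}

\begin{example}\label{ex:margins}
The infimum over margins cannot be dropped. Let $Z$ be Bernoulli with mean $1/3$, $J_1=[1/6,1/2]$ and $J_2=[1/2,5/6]$. Let $\mu_k$ be uniform on $J_k$ if $Z=1$, and on its complement otherwise. If $F=G$, the two conditional laws given $Z=1$ are mutually singular, and the inner infimum in \eqref{eq:info} is infinite. Now choose piecewise linear margins on $[0,3]$ that send both $J_1$ and $J_2$ to $[1,2]$. The conditional laws then agree when $Z=1$. When $Z=0$, they give masses $(1/4,3/4)$ and $(3/4,1/4)$ to $[0,1]$ and $[2,3]$. Hence $I\le(2/3)\,\mathrm{kl}(1/2,1/4)=\log(4/3)/3$.
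\end{example}

Our first theorem shows that no procedure works with fewer than $(\log d)/I$ observations.

\begin{theorem}\label{thm:lower}
Suppose that $\liminf(\log d)/n>I$. Let $\Gh$ be any estimator, possibly depending on $P$ and on the cluster sizes.
\begin{itemize}
\item[(i)] There are margins, and partitions $\G$ with the given sizes, for which $\Pr(\Gh=\G)\to0$.
\item[(ii)] If the sizes are comparable, $\Gh$ has at most $K$ classes and $I<\beta<\liminf(\log d)/n$, they can be chosen so that $\Pr\{\err(\Gh)\ge de^{-n\beta}\}\to1$.
\end{itemize}
\end{theorem}

If $\Gh$ depends only on the ranks and is equivariant under relabeling of the variables, its performance is the same for all margins and all partitions with the given sizes. The conclusions then hold for each of them.

\section{Learning the structure $\G$}\label{sec:learning}

\subsection{A path of candidate structures}

Let $R_{tj}=n^{-1}|\{s:X_{sj}\le X_{tj}\}|$ be the normalized ranks, and let $g(u,v)=e^{uv-1}$. Given nonnegative weights $w=(w_1,\dots,w_d)$ that sum to one, define the $n\times n$ matrix $\W(w)$ with entries
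\[
W_{st}=\exp\Bigl\{\sum_{j=1}^dw_j\,g(R_{sj},R_{tj})-1\Bigr\}.
\]
It compares observations $s$ and $t$ through all the variables, and stands in for a kernel evaluated at the latent pair $(\xi_s,\xi_t)$. It is nonnegative definite by the Schur product theorem. For any nonnegative definite $\W$, define the dissimilarity between variables $i$ and $j$ by
\begin{equation}\label{eq:delta}
\delta_{\W}(i,j)^2=\frac1{n^2}\sum_{s,t=1}^nW_{st}\bigl\{g(R_{si},R_{ti})+g(R_{sj},R_{tj})-g(R_{si},R_{tj})-g(R_{sj},R_{ti})\bigr\}.
\end{equation}
Thus two variables are close when their ranks relate to the rest of the data in the same way. They need not be strongly associated with one another. Finally, set
\[
\lambda=n^{-1/7}+1/\log d .
\]

\begin{algo}[Single linkage on ranks]\label{alg:1}
Unless other weights are specified, take $w_j=1/d$.
\begin{enumerate}
\item Compute $\delta=\delta_{\W(w)}$ for all pairs of variables.
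\item Start from the partition $\G^{(d)}$ into singletons. Repeatedly merge the two classes that contain the closest pair of variables not yet joined. This yields a path $\G^{(d)},\dots,\G^{(1)}$.
\item Return the partition $\Gh$ obtained by performing only the mergers at distance at most $\lambda$.
\end{enumerate}
\end{algo}

Equivalently, $\Gh$ consists of the connected components of the graph that joins $i$ and $j$ when $\delta(i,j)\le\lambda$. The algorithm takes $O(n^2d^2)$ operations.

\subsection{Structure selection}

The cut level $\lambda$ does not depend on the model. It can be chosen in this way because true clusters are connected at a universal scale, no matter how large $d$ is relative to $n$.

\begin{proposition}\label{prop:nosplit}
There is an absolute constant $n_0$ such that, for $n\ge n_0$, $d\ge2$, every model with $K\ge1$ clusters and every partition $\G$, the probability that Algorithm~\ref{alg:1} splits some cluster of $\G$ is at most
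\[
2Ke^{-\sqrt n/2}+32\,n^{-3/14}+8\,d^{-1/2}\log^2d .
\]
\end{proposition}

It remains to know when distinct clusters are kept apart. The answer matches Theorem~\ref{thm:lower}.

\begin{theorem}\label{thm:upper}
Suppose that the cluster sizes are comparable and $\limsup(\log d)/n<I$. Then Algorithm~\ref{alg:1} satisfies
\[
\Pr(\Gh=\G^{(K)}=\G)\to1 .
\]
\end{theorem}

\begin{remark}
Under the conditions of Theorem~\ref{thm:upper}, the block-averaged estimator of $\T$ from \cite{PDN}, computed with $\Gh$, equals the one computed with $\G$ with probability tending to one. More generally, any inference that is asymptotically valid for a known partition stays valid when $\Gh$ is learned from the same data.
\end{remark}

\subsection{Clusters of very different sizes}

If $\gamma_k<1$, cluster $k$ has vanishing total weight in Algorithm~\ref{alg:1}, and $\W(w)$ may fail to register $\mu_k$. A preliminary search provides weights that put all clusters on an equal footing.

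\begin{algo}[Single linkage with learned weights]\label{alg:2}
Fix an integer $r$ with $1\le r\le\log d$.
\begin{enumerate}
\item For each set $S$ of $r$ variables, let $w^S$ be uniform on $S$. Join two variables outside $S$ if $\delta_{\W(w^S)}(i,j)\le\lambda$. Call a connected component large if it has at least $\log^3d$ members.
\item Choose a set $S$ with the greatest number of large components, say $H_1,\dots,H_{\hat K}$.
\item Put $w_j=1/(\hat K|H_k|)$ for $j\in H_k$, and $w_j=0$ for all other $j$. If $\hat K=0$, use uniform weights. Run Algorithm~\ref{alg:1} on all $d$ variables with these weights.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:unequal}
Suppose that \eqref{eq:sizes} holds and $\limsup(\log d)/n<I$. There is a constant $r_0$, depending only on $P$, $\gamma_1,\dots,\gamma_K$ and this upper limit, such that Algorithm~\ref{alg:2} satisfies $\Pr(\Gh=\G)\to1$ whenever $r_0\le r\le\log d$.
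\end{theorem}

For fixed $r$, the running time $O(n^2d^{r+2})$ is polynomial. Letting $r\to\infty$ arbitrarily slowly gives a single procedure that attains the threshold for all models and all sizes of the form \eqref{eq:sizes}.

\subsection{Recovery below the threshold}

When exact recovery is impossible, the clouds can be pulled apart by discarding variables.

\begin{theorem}\label{thm:partial}
Suppose that the cluster sizes are comparable. Let $0<\beta<I$ and assume that $m=\lceil e^{n\beta}\rceil\le d$. Apply Algorithm~\ref{alg:1} to $m$ variables selected at random. Assign every other variable to the class of its nearest selected variable, using \eqref{eq:delta} with the same matrix $\W$. With probability tending to one, the resulting partition has $K$ classes and $\err(\Gh)\le de^{-n\beta}$.
\end{theorem}

This procedure needs a lower bound $\beta$ on $I$. Together with Theorem~\ref{thm:lower}(ii), it shows that the best attainable fraction of misclassified variables is $e^{-nI+o(n)}$ when $\liminf(\log d)/n>I$.

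\section{Gaussian copulas}\label{sec:gauss}

In the standard Gaussian setting, the infimum in \eqref{eq:info} can be computed.

\begin{proposition}\label{prop:gauss}
In Example~\ref{ex:gauss}, suppose that $\gamma_k=\gamma_\ell=1$, $\rho_{kk}=\rho_{\ell\ell}=\rho$ and $\rho-\rho_{k\ell}\le2(1-\rho)$. Then
\[
I_{k\ell}=\frac{\rho-\rho_{k\ell}}{4(1-\rho)} .
\]
\end{proposition}

For instance, suppose that the sizes are comparable, all within-cluster correlations equal $\rho\le2/3$, and all between-cluster correlations are nonnegative, with maximum $\rho'$. The threshold is then
\[
n=\frac{4(1-\rho)}{\rho-\rho'}\,\log d .
\]
In terms of the covariance gap $\Delta=2(\rho-\rho')$ of \cite{BGLRV} and the noise variance $\sigma^2=1-\rho$, this reads $\Delta=8\sigma^2(\log d)/n$. It identifies the constant in their condition for the regime where $n$ is of order $\log d$. The constant is the same as for Gaussian mixtures with no unknown transformation \cite{N,CY}. In contrast with Example~\ref{ex:margins}, nothing is lost here by not knowing the margins, and Algorithm~\ref{alg:1} loses nothing by not knowing that the copula is Gaussian.

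\section{Conclusion}\label{sec:conclusion}

We have shown that the clusters of a partially exchangeable model can be learned from $(\log d)/I$ observations and, to first order, from no fewer. Agglomerative clustering reaches this limit once its dissimilarity takes the whole dependence structure into account.

The scope of the results should be kept in mind. Except in Proposition~\ref{prop:nosplit}, the model and $K$ are fixed, so the transition occurs when $n$ is of order $\log d$; for larger $n$, the theorems give consistency. They do not give the threshold when $K$ grows or when the separation shrinks with $d$. In those regimes, the bounds of \cite{BGLRV}, which hold up to constants, are not superseded. Clusters of bounded size are not covered, nor are copulas that cannot be extended to larger clusters, such as Gaussian copulas with negative correlation within a cluster. Finally, the level $\lambda$ was chosen for the proofs and has not been calibrated for small samples. The conclusion that $\G$ lies on the path does not depend on this choice.

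\appendix

\section{Geometry of the dissimilarity}\label{app:geometry}

For $x\in[0,1]^n$, put $R_t(x)=n^{-1}|\{s:x_s\le x_t\}|$. Let $\psi(u)=(e^{-1/2}u^p/\sqrt{p!})_{p\ge0}\in\ell^2$. Then $\langle\psi(u),\psi(v)\rangle=g(u,v)$, and on $[0,1]$ one has $\|\psi(u)\|\le1$ and $\|\psi'(u)\|^2=(1+u^2)e^{u^2-1}\le2$.

Call an $n\times n$ matrix \emph{admissible} if it is nonnegative definite with diagonal entries at most $1$. Every $\W(w)$ is admissible. For admissible $\W$, with $e_1,\dots,e_n$ the standard basis of $\mathbb R^n$, define
\[
\Psi(x)=\frac1n\sum_{t=1}^n\W^{1/2}e_t\otimes\psi\{R_t(x)\}.
\]
Call $x_j=(U_{1j},\dots,U_{nj})$ the $j$th \emph{column}. Almost surely, $R_{tj}=R_t(x_j)$, so that $\delta_{\W}(i,j)=\|\Psi(x_i)-\Psi(x_j)\|$. Given $\xi_1,\dots,\xi_n$, the columns are independent, and those in $\G_k$ have the product law $\mu_{1k}\otimes\dots\otimes\mu_{nk}$.

\subsection{Each cluster is connected}

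\begin{lemma}\label{lem:connect}
There is an absolute constant $n_0$ such that the following holds for $n\ge n_0$. Let $\W$ be a deterministic admissible matrix, $\nu$ a product probability measure on $[0,1]^n$, and $y_1,\dots,y_m$ a random sample from $\nu$, of any size. There is a deterministic Borel set $\mathcal E$ with $\nu(\mathcal E)\le e^{-\sqrt n/2}/m$ and the following properties.
\begin{itemize}
\item[(i)] With probability at least $1-\exp(-e^{\sqrt n/2})$, any two points outside $\mathcal E$ are joined by a chain whose intermediate points belong to the sample, and whose consecutive points $x,x'$ satisfy $\|\Psi(x)-\Psi(x')\|\le n^{-1/7}/2$.
\item[(ii)] For every integer $h\ge1$, the probability that $h$ or more sample points fall in $\mathcal E$ is at most $e^{-h\sqrt n/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $L=\lceil n^{1/5}\rceil$, $\eta=1/L$ and $\omega=e^{\sqrt n}$. Distances between points of $[0,1]^n$ are measured between their images under $\Psi$. If $x$ and $x'$ differ in at most $b$ coordinates, the normalized ranks of the other coordinates differ by at most $b/n$. Since $\|\W^{1/2}e_t\|\le1$ and $\psi$ is $\sqrt2$-Lipschitz,
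\begin{equation}\label{eq:bdd}
\|\Psi(x)-\Psi(x')\|\le2\sqrt2\,b/n\le3b/n .
\end{equation}

\emph{Step 1: A partition into few cells.} Write $\Psi(x)=(n^{-1}\W^{1/2}v_p)_{p\ge0}$, where $v_p\in\mathbb R^n$ has entries $\psi_p\{R_t(x)\}$. Then $\|v_p\|^2\le ne^{-1}/p!$ and $\sum_p\|v_p\|^2\le n$. As $\operatorname{tr}\W\le n$, at most $L^2$ eigenvalues of $\W$ exceed $n\eta^2$. Project the components with $p\le p_0=\lceil2\log_2L\rceil$ onto the corresponding eigenvectors, and set the other components to zero. The squared error is at most
\[
\eta^2+\sum_{p>p_0}e^{-1}/p!\le2\eta^2 .
\]
Thus $\Psi(x)$ is within $2\eta$ of the unit ball of a fixed subspace of dimension at most $L^2(p_0+1)$. Covering this ball by balls of radius $\eta$, we obtain a partition of $[0,1]^n$ into $N\le(3L)^{L^2(p_0+1)}$ \emph{cells} of diameter at most $6\eta$, each determined by the ranks. Since $\log N=O(n^{2/5}\log^2n)$, we have $N\le\omega^{1/2}$ for $n\ge n_0$.

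\emph{Step 2: Cells that are not too unlikely are close together.} Call a cell $A$ \emph{central} if $\nu(A)\ge\omega^{-3L}$. Let $f(x)=\|\Psi(x)-\int\Psi\,\dd\nu\|$. By \eqref{eq:bdd} and the Efron--Stein inequality, $\int f\,\dd\nu\le3/\sqrt n$. By the bounded differences inequality \cite[Theorem~6.2]{BLM},
\[
\nu(f\ge3/\sqrt n+u)\le\exp(-2nu^2/9).
\]
For $u=3(3L\log\omega/n)^{1/2}=O(n^{-3/20})$, this bound equals $\omega^{-6L}$. Every central cell therefore contains a point where $f<3/\sqrt n+u$. Hence any two points in central cells are at distance $O(n^{-3/20})$, which is at most $n^{-1/7}/2$ for $n\ge n_0$.

\emph{Step 3: Every other cell has a much likelier neighbor.} Let $A$ be a cell with $0<\nu(A)<\omega^{-3L}$. Split the coordinates into $L$ blocks of size at most $2n/L$. Let $A_l$ be the set of points that agree with some point of $A$ outside the $l$th block. This set is semialgebraic, hence Borel. The Loomis--Whitney inequality for product measures \cite{Fi} states that
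\[
\nu(A)^{L-1}\le\prod_{l=1}^L\nu(A_l).
\]
So $\nu(A_l)\ge\nu(A)^{1-1/L}$ for some $l$, and some cell $A'$ that meets $A_l$ satisfies
\[
\nu(A')\ge\nu(A)^{1-1/L}/N\ge\omega^3\nu(A)/N\ge\omega^2\nu(A).
\]
By \eqref{eq:bdd}, each point of $A_l$ is within $6\eta$ of $A$. Thus every point of $A$ is within $18\eta$ of every point of $A'$, and $18\eta\le n^{-1/7}/2$ for $n\ge n_0$.

\emph{Step 4: Construction of the chains.} Let $\mathcal E$ be the union of the cells of probability less than $1/(m\omega)$. Then $\nu(\mathcal E)\le\omega^{-1/2}/m$, and (ii) follows from the bound $\binom mh\nu(\mathcal E)^h$. With probability at least $1-Ne^{-\omega}\ge1-\exp(-\omega^{1/2})$, every cell of probability at least $\omega/m$ contains a sample point. Work on this event, and take a point outside $\mathcal E$. If its cell $A$ is not central, Step~3 gives a cell $A'$ with $\nu(A')\ge\omega^2\nu(A)\ge\omega/m$. Move to a sample point in $A'$ and repeat. Each move multiplies the probability of the cell by at least $\omega^2$, so a central cell is eventually reached. Step~2 links the endpoints of any two such chains, which proves (i).
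\end{proof}

\subsection{The matrix $\W(w)$ approximates a latent kernel}

For $a=(a_1,\dots,a_K)$ with nonnegative entries whose sum is at most one, define
\[
\kappa_a(\xi,\xi')=\exp\Bigl(\sum_{k=1}^Ka_k\iint g\,\dd\mu_k\,\dd\mu_k'-1\Bigr).
\]
The matrix $\V(a)$ with entries $\kappa_a(\xi_s,\xi_t)$ is admissible and depends only on $\xi_1,\dots,\xi_n$. For an $n\times n$ matrix $\mathbf A$, write $|\mathbf A|=n^{-2}\sum_{s,t}|A_{st}|$.

\begin{lemma}\label{lem:approx}
\begin{itemize}
\item[(i)] For admissible $\W$ and $\W'$, $\max_{i,j}|\delta_{\W}(i,j)-\delta_{\W'}(i,j)|\le(2|\W-\W'|)^{1/2}$.
\item[(ii)] If $w$ is deterministic and $a_k=\sum_{j\in\G_k}w_j$, then $\E\{|\W(w)-\V(a)|-\|w\|_2\}_+\le4/\sqrt n$.
\end{itemize}
\end{lemma}

\begin{proof}
The expression in braces in \eqref{eq:delta} is the inner product of two vectors of norm at most $\sqrt2$. Hence $|\delta_{\W}^2-\delta_{\W'}^2|\le2|\W-\W'|$, and (i) follows.

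For (ii), define $\tilde\W$ like $\W(w)$, with $U_{tj}$ in place of $R_{tj}$. The exponential is $1$-Lipschitz on $(-\infty,0]$, and $g$ is $1$-Lipschitz in each argument. Given $U_{tj}$, the variable $nR_{tj}-1$ is binomial with parameters $n-1$ and $U_{tj}$, so $\E(R_{tj}-U_{tj})^2\le1/n$. Therefore $\E|\W(w)-\tilde\W|\le2/\sqrt n$.

Next, for $s\ne t$ and given $\xi_s,\xi_t$, the variables $g(U_{sj},U_{tj})$ are independent, lie in $[0,1]$, and have mean $\iint g\,\dd\mu_{sk}\,\dd\mu_{tk}$ for $j\in\G_k$. Thus $\E|\tilde\W-\V(a)|\le1/n+\|w\|_2$. Replacing one observation, together with its latent measures, changes $|\tilde\W-\V(a)|$ by at most $2/n$. Its variance is therefore at most $1/n$ \cite[Corollary~3.2]{BLM}. Adding these bounds gives (ii).
\end{proof}

\subsection{Distinct clusters stay apart}

\begin{lemma}\label{lem:separate}
Suppose that \eqref{eq:sizes} holds and $\limsup(\log d)/n<I$, and fix $a_0\in(0,1/K]$. There is $c>0$, depending only on $P$, the $\gamma_k$, $a_0$ and this upper limit, such that with probability tending to one,
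\[
\delta_{\V(a)}(i,j)\ge c
\]
for all $i,j$ in distinct clusters and all $a$ with $\min_ka_k\ge a_0$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the kernel $\kappa_a$ for $a=(a_0,\dots,a_0)$. If $\min_ka_k\ge a_0$, then $\kappa_a=\kappa e^{b}$ for a nonnegative definite kernel $b$, so $\kappa_a-\kappa=\kappa(e^b-1)$ is nonnegative definite. As \eqref{eq:delta} is linear in $\W$, it suffices to treat $a=(a_0,\dots,a_0)$. Fix $\beta$ with $\limsup(\log d)/n<\beta<I$.

\emph{Step 1: The dissimilarity as a distance between measures.} Let $\mathcal M$ be the compact space of probability measures on $\Xi\times[0,1]$. Expanding the exponentials gives
\[
\kappa(\xi,\xi')g(u,u')=\sum_fc_f\,f(\xi,u)f(\xi',u'),
\]
where $f$ runs through all monomials in $u$ and the moments $\int v^p\mu_k(\dd v)$, $p\ge1$, $k\le K$. The coefficients $c_f$ are positive and summable. Hence
\[
\varrho(Q,Q')^2=\sum_fc_f\{Q(f)-Q'(f)\}^2
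\]
is continuous on $\mathcal M^2$. The monomials span an algebra that separates points and contains the constants. By the Stone--Weierstrass theorem, $\varrho(Q,Q')=0$ only if $Q=Q'$.

For $Q\in\mathcal M$, let $A_Q$ be the distribution function of its second marginal, and let $Q^\circ$ be the image of $Q$ under $(\xi,u)\mapsto(\xi,A_Q(u))$. The map $Q\mapsto Q^\circ$ is continuous at every $Q$ with continuous $A_Q$, since weak convergence to such a $Q$ implies uniform convergence of the distribution functions. If $\hat Q_j$ is the empirical measure of the pairs $(\xi_t,U_{tj})$, then $\hat Q_j^\circ$ is that of the pairs $(\xi_t,R_{tj})$. Thus
\begin{equation}\label{eq:mmd}
\delta_{\V(a)}(i,j)=\varrho(\hat Q_i^\circ,\hat Q_j^\circ).
\end{equation}

\emph{Step 2: The limiting clouds are disjoint.} Let $\mathcal B_k$ be the set of $Q\in\mathcal M$ with first marginal $P$ and $D(Q\|M_k)\le\beta\gamma_k$. It is compact, by lower semicontinuity of the divergence. Its elements are absolutely continuous with respect to $M_k$, so they have continuous $A_Q$.

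Suppose that $Q\in\mathcal B_k$ and $Q'\in\mathcal B_\ell$, with $k\neq\ell$, satisfy $Q^\circ=Q'^\circ$. Write $A=A_Q$ and $B=A_{Q'}$, with quantile functions $A^{-1},B^{-1}:[0,1]\to[0,1]$, and set
\[
\phi(u)=u+B^{-1}\{A(u)\},\qquad\chi(u)=A^{-1}\{B(u)\}+u .
\]
These maps are strictly increasing. Outside a countable set, they therefore coincide with the quantile functions of continuous distribution functions $F$ and $G$, respectively. One has $u=A^{-1}\{A(u)\}$ almost surely under $Q$, and $u=B^{-1}\{B(u)\}$ almost surely under $Q'$. Consequently, the law of $(\xi,\phi(u))$ under $Q$ and the law of $(\xi,\chi(u))$ under $Q'$ both equal the law $Q^*$ of $(\xi,A^{-1}(v)+B^{-1}(v))$ under $Q^\circ$. By data processing,
\[
D(Q^*\|M_k^F)\le\beta\gamma_k,\qquad D(Q^*\|M_\ell^G)\le\beta\gamma_\ell .
\]
This gives $I_{k\ell}\le\beta$, a contradiction.

The function $(Q,Q')\mapsto\varrho(Q^\circ,Q'^\circ)$ on $\mathcal M^2$ is thus positive and continuous at each point of the compact set $\mathcal B_k\times\mathcal B_\ell$. It follows that there are $c>0$ and open sets $\mathcal O_k\supset\mathcal B_k$ such that $\varrho(Q^\circ,Q'^\circ)\ge c$ on $\mathcal O_k\times\mathcal O_\ell$ whenever $k\ne\ell$.

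\emph{Step 3: No column leaves its cloud.} Fix $k$. For continuous $f$ on $\Xi\times[0,1]$, put
\[
\Lambda(f)=\E\log\int e^{f(\xi,u)}\mu_k(\dd u),\qquad\mathcal H_f=\{Q\in\mathcal M:Q(f)>\Lambda(f)+\beta\gamma_k\}.
\]
Every $Q\notin\mathcal B_k$ lies in one of the open sets $\mathcal H_f$. If its first marginal is not $P$, take a suitable multiple of a function of $\xi$ alone. Otherwise $D(Q\|M_k)>\beta\gamma_k$. The Donsker--Varadhan formula \cite[Lemma~6.2.13]{DZ} then provides a continuous $f$ with $Q(f)-\log M_k(e^f)>\beta\gamma_k$, and $\Lambda(f)\le\log M_k(e^f)$ by Jensen's inequality.

Finitely many sets $\mathcal H_f$ therefore cover the compact complement of $\mathcal O_k$. For each of them and $j\in\G_k$, Markov's inequality and the law of large numbers give
\[
\Pr(\hat Q_j\in\mathcal H_f\mid\xi_1,\dots,\xi_n)\le e^{-n\beta\gamma_k-n\Lambda(f)}\prod_{t=1}^n\int e^{f(\xi_t,u)}\mu_{tk}(\dd u)=e^{-n\beta\gamma_k+o_P(n)} .
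\]
The right-hand side does not depend on $j$, and $\limsup n^{-1}\log|\G_k|<\beta\gamma_k$. By a conditional union bound, $\hat Q_j\in\mathcal O_k$ for all $j\in\G_k$ with probability tending to one. The claim follows from \eqref{eq:mmd} and Step~2.
\end{proof}

\section{Proofs}\label{app:proofs}

\subsection{Proofs from Sections~\ref{sec:model} and \ref{sec:info}}

\begin{proof}[Proof of Proposition~\ref{prop:ident}]
Clearly, $\G$ satisfies the PEA. Suppose that another such partition puts $i\in\G_k$ and $j\in\G_\ell$ in the same class, with $k\ne\ell$. Choose $i'\in\G_k\setminus\{i\}$ and $j'\in\G_\ell\setminus\{j\}$. Then $(U_i,U_{i'})$ has the law of $(U_j,U_{i'})$, and $(U_j,U_{j'})$ has the law of $(U_i,U_{j'})$. For every $v$, this gives
\[
\E(\mu_k[0,v]^2)=\E(\mu_k[0,v]\mu_\ell[0,v])=\E(\mu_\ell[0,v]^2).
\]
Hence $\E(\mu_k[0,v]-\mu_\ell[0,v])^2=0$ for all $v$, so $\mu_k=\mu_\ell$ almost surely. This contradicts Definition~\ref{def:model}.
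\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
Let $b$ be the maximum in \eqref{eq:info} for some $F,G,Q$. Both divergences are at most $b$. By Pinsker's inequality, $M_k^F$ and $M_\ell^G$ are within $\tau=\sqrt{2b}$ in total variation. Fix $v\in(0,1)$ and put $v'=G\{F^{-1}(v)\}$. For any Borel set $A\subset\Xi$, comparing the masses of $A\times(-\infty,F^{-1}(v)]$ gives
\[
\bigl|\E\{\mathbf 1_A(\xi)(\mu_k[0,v]-\mu_\ell[0,v'])\}\bigr|\le\tau .
\]
The choice $A=\Xi$ yields $|v-v'|\le\tau$. Since $\E\mu_\ell$ is uniform, we may replace $v'$ by $v$ at an additional cost of $\tau$. Splitting $\Xi$ according to the sign of the difference, we get $\E|\mu_k[0,v]-\mu_\ell[0,v]|\le4\tau$, which is the first inequality. The second holds because $\Pr(\mu_k\ne\mu_\ell)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
An estimate with more than $K$ classes is never correct, so assume that $\Gh$ has at most $K$ classes. Fix $b$ with $I<b<\liminf(\log d)/n$; for (ii), take $b<\beta$. Choose $k\ne\ell$, $F$, $G$ and $Q$ such that $D(Q\|M_k^F)<b\gamma_k$ and $D(Q\|M_\ell^G)<b\gamma_\ell$. Draw the cluster labels uniformly at random, subject to the given sizes. Give margin $F$ to the variables with label $k$, margin $G$ to those with label $\ell$, and uniform margins to the others. It suffices to prove the claims on average over the labels.

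Let $f_k=\dd Q/\dd M_k^F$ and $f_\ell=\dd Q/\dd M_\ell^G$. Given $\xi_1,\dots,\xi_n$, let $\pi_k$ and $\pi_\ell$ be the laws of $(X_{1j},\dots,X_{nj})$ for a variable with label $k$ and $\ell$, respectively. Let $\pi$ be the product over $t$ of the conditional laws $Q(\cdot\mid\xi_t)$. Since $Q$, $M_k^F$ and $M_\ell^G$ have the same first marginal, $\dd\pi/\dd\pi_k=\prod_tf_k(\xi_t,x_t)$, and likewise for $\ell$. Set
\[
A=\Bigl\{x\in\mathbb R^n:\ \sum_t\log f_k(\xi_t,x_t)\le nb\gamma_k,\ \ \sum_t\log f_\ell(\xi_t,x_t)\le nb\gamma_\ell\Bigr\}.
\]
By the law of large numbers under $Q$, we have $\E\,\pi(A)\to1$. So $\pi(A)\ge1/2$ with probability tending to one, and we condition on $\xi_1,\dots,\xi_n$ for which this holds. With $\nu=\pi(\cdot\mid A)$,
\[
\pi_k\ge\theta_k\nu,\qquad\pi_\ell\ge\theta_\ell\nu,\qquad\text{where }\theta_k=e^{-nb\gamma_k}/2,\quad\theta_\ell=e^{-nb\gamma_\ell}/2 .
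\]

The data may therefore be generated as follows. Each variable with label $k$ is independently \emph{flagged} with probability $\theta_k$. Its observations are drawn from $\nu$ if it is flagged, and from $(\pi_k-\theta_k\nu)/(1-\theta_k)$ otherwise. Label $\ell$ is treated in the same way. The numbers $N_k,N_\ell$ of flagged variables are binomial, and their means tend to infinity by \eqref{eq:sizes} and the choice of $b$. Thus $N_*=\min(N_k,N_\ell)\to\infty$ in probability. For comparable sizes, $N_*/2\ge de^{-n\beta}$ with probability tending to one.

Now condition also on the data, the flagged set, and the labels of all unflagged variables. This fixes $N_k$ and $N_\ell$. All flagged variables were drawn from the same law $\nu$. Hence the set $S$ of flagged variables with label $k$ is uniformly distributed among the subsets of size $N_k$ of the flagged set.

Fix one of the at most $K!$ numberings of the classes of $\Gh$, and let $H$ be the set of flagged variables that it labels $k$. The number of errors is at least $|H\triangle S|$. With $N=N_k+N_\ell$, its conditional mean satisfies
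\[
\E|H\triangle S|=|H|N_\ell/N+(N-|H|)N_k/N\ge N_* .
\]
As $|H\cap S|$ is hypergeometric, the conditional variance of $|H\triangle S|$ is at most $N_kN_\ell/(N-1)\le N_*$ when $N_*\ge1$. By Chebyshev's inequality and a union bound, $\err(\Gh)\ge N_*/2$ with conditional probability at least $1-4K!/N_*$. Both claims follow.
\end{proof}

\subsection{Proofs from Section~\ref{sec:learning}}

\begin{proof}[Proof of Proposition~\ref{prop:nosplit}]
Put $a_k=|\G_k|/d$. Condition on $\xi_1,\dots,\xi_n$ and apply Lemma~\ref{lem:connect} to each cluster, with $\W=\V(a)$ and $h=1$. Except with probability $2Ke^{-\sqrt n/2}$, every cluster is connected by steps of $\delta_{\V(a)}$-length at most $\lambda/2$. By Lemma~\ref{lem:approx}(i), these steps have $\delta_{\W(w)}$-length at most $\lambda$ unless $|\W(w)-\V(a)|>\lambda^2/8$. By Lemma~\ref{lem:approx}(ii) and Markov's inequality, the latter event has probability at most
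\[
8(4n^{-1/2}+d^{-1/2})/\lambda^2\le32\,n^{-3/14}+8\,d^{-1/2}\log^2d .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The proportions $a_k=|\G_k|/d$ are bounded away from zero. By Lemmas~\ref{lem:approx} and \ref{lem:separate}, with probability tending to one, $\delta_{\W(w)}(i,j)\ge c/2>\lambda$ for all $i,j$ in distinct clusters. No two clusters are then joined. By Proposition~\ref{prop:nosplit}, no cluster is split, with probability tending to one. Hence $\Gh=\G$. As $\Gh$ lies on the path and has $K$ classes, it equals $\G^{(K)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unequal}]
Put $h=\lceil\log^2d\rceil$ and $m_*=\min_k|\G_k|$. Let $c$ be the constant of Lemma~\ref{lem:separate} for $a_0=1/(2K)$, and set $r_0=\max(K,64/c^4)$.

\emph{Step 1: No set $S$ produces too many large components.} Fix $S$, and condition on $\xi_1,\dots,\xi_n$ and on the columns in $S$. Then $\W(w^S)$ is fixed, and the columns in $\G_k\setminus S$ form a sample from a product measure. Apply Lemma~\ref{lem:connect}. There are at most $d^r\le e^h$ sets $S$, and since $\log d=O(n)$,
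\[
Ke^h\{e^{-h\sqrt n/2}+\exp(-e^{\sqrt n/2})\}\to0 .
\]
So with probability tending to one, for all $S$ and $k$, some set $C_k(S)\subset\G_k\setminus S$ lies in a single component and omits at most $h+r\le2h$ members of $\G_k$.

For large $d$, we have $2Kh<\log^3d$. Every large component then meets, and hence contains, some $C_k(S)$. Thus there are at most $K$ large components. If there are exactly $K$, each contains exactly one $C_k(S)$, and they can be numbered so that
\begin{equation}\label{eq:almost}
|H_k\triangle\G_k|\le2Kh\qquad\text{for all }k.
\end{equation}

\emph{Step 2: Some set produces $K$ large components.} Let $S_0$ be a deterministic set of size $r$ with at least $\lfloor r/K\rfloor$ members in each cluster. Its cluster proportions are at least $1/(2K)$, and $\|w^{S_0}\|_2=r^{-1/2}$. By Lemmas~\ref{lem:approx} and \ref{lem:separate}, the smallest dissimilarity $\delta_{\W(w^{S_0})}$ between distinct clusters is at least
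\[
c-(2r^{-1/2})^{1/2}-o_P(1)\ge c/2-o_P(1).
\]
With probability tending to one, it exceeds $\lambda$. The sets $C_k(S_0)$ then lie in $K$ distinct components, which are large by \eqref{eq:sizes}. Hence $\hat K=K$, and \eqref{eq:almost} holds for the set chosen by the algorithm.

\emph{Step 3: The final run is exact.} Let $w_j^*=1/(K|\G_k|)$ for $j\in\G_k$, and let $a=(1/K,\dots,1/K)$. By \eqref{eq:almost}, the learned weights satisfy
\[
|\W(w)-\W(w^*)|\le\|w-w^*\|_1=O(h/m_*).
\]
Also $\|w^*\|_2\le m_*^{-1/2}$. Since $m_*$ grows like a power of $d$, Lemma~\ref{lem:approx} gives
\[
\max_{i,j}|\delta_{\W(w)}(i,j)-\delta_{\V(a)}(i,j)|=O_P(n^{-1/4}+m_*^{-1/4})=o_P(\lambda).
\]
With probability tending to one, each cluster is connected by steps of $\delta_{\V(a)}$-length at most $\lambda/2$, by Lemma~\ref{lem:connect}, and distinct clusters are at $\delta_{\V(a)}$-distance at least $c$, by Lemma~\ref{lem:separate}. Therefore $\Pr(\Gh=\G)\to1$.
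\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Let $m_k$ be the number of selected variables in $\G_k$. With probability tending to one, all proportions $a_k=m_k/m$ exceed a positive constant. Condition on such a selection. Since $(\log m)/n\to\beta<I$, Theorem~\ref{thm:upper} and Lemma~\ref{lem:separate} apply to the selected variables. With probability tending to one, they are clustered correctly, and those in distinct clusters are at $\delta_{\V(a)}$-distance at least $c$.

Given $\xi_1,\dots,\xi_n$, apply Lemma~\ref{lem:connect} with $\W=\V(a)$ to the selected columns of $\G_k$, and call the exceptional set $\mathcal E_k$. With probability tending to one, the chains in (i) exist and no selected column of $\G_k$ lies in $\mathcal E_k$. Any other column of $\G_k$ outside $\mathcal E_k$ is then within $n^{-1/7}/2$ of a selected column of $\G_k$. By the triangle inequality, it is at distance at least $c-o(1)$ from the selected columns of the other clusters. By Lemma~\ref{lem:approx}, the dissimilarity actually used differs from $\delta_{\V(a)}$ by $o_P(1)$, uniformly over all pairs. All these columns are therefore classified correctly, with probability tending to one.

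The expected number of remaining columns is at most $\sum_k|\G_k|e^{-\sqrt n/2}/m_k=o(d/m)$. Markov's inequality completes the proof.
\end{proof}

\subsection{Proof from Section~\ref{sec:gauss}}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Let $\sigma^2=1-\rho$, $y=(Y_k+Y_\ell)/(2\sigma)$ and $z=(Y_k-Y_\ell)/(2\sigma)$. These are functions of $\xi$. They are independent because $\rho_{kk}=\rho_{\ell\ell}$, and $z$ has variance $v=(\rho-\rho_{k\ell})/\{2(1-\rho)\}\le1$. We must show that $I_{k\ell}=v/2$.

For $F(x)=G(x)=\Phi(\sigma x)$, the two conditional laws given $\xi$ are $\mathcal N(y\pm z,1)$. If $Q$ has conditional law $\mathcal N(y,1)$, both divergences equal $\E z^2/2=v/2$. Hence $I_{k\ell}\le v/2$.

Conversely, take any $F,G,Q$. Let $p_\xi$, $q_\xi$ and $Q_\xi$ be the conditional laws under $M_k^F$, $M_\ell^G$ and $Q$, and put $H(\xi)=\int(\dd p_\xi\,\dd q_\xi)^{1/2}$. Jensen's inequality gives
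\[
D(Q_\xi\|p_\xi)+D(Q_\xi\|q_\xi)\ge-2\log H(\xi).
\]
The maximum in \eqref{eq:info} is thus at least $-\E\log H(\xi)$.

Only the interval $J$ on which $0<F<1$ and $0<G<1$ contributes to $H(\xi)$. On $J$, the functions $a=\Phi^{-1}(F)/\sigma$ and $b=\Phi^{-1}(G)/\sigma$ are continuous and nondecreasing. With $\varphi$ the standard Normal density,
\[
\dd p_\xi=\varphi(a-y-z)\,\dd a,\qquad\dd q_\xi=\varphi(b-y+z)\,\dd b .
\]
Put $s=(a+b)/2$ and $t=(a-b)/2$. Since $(\dd a\,\dd b)^{1/2}\le\dd s$,
\[
H(\xi)\le e^{-z^2/2}\int_J\varphi(s-y)\,e^{tz-t^2/2}\,\dd s .
\]
Now $\E e^{tz-t^2/2}=e^{(v-1)t^2/2}\le1$, and $\int_J\varphi(s-y)\,\dd s\le1$. As $y$ and $z$ are independent, the integral in the last display has expectation at most one. By Jensen's inequality, $\E\log H(\xi)\le-v/2$, so $I_{k\ell}\ge v/2$.
\end{proof}

\end{document}
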